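\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\newtheorem{lem}{Lemma}
\newtheorem{theo}[lem]{Theorem}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}}
\newenvironment{pf}[1][Proof]{\paragraph{#1:}}{\qed\par\medskip}
\newcommand{\op}[1]{\textnormal{\textsf{#1}}}

\begin{document}

\title{Maintaining Top Trees with B-Tree Rebalancing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Alstrup, Holm,
de Lichtenberg, and Thorup that top trees of logarithmic height can be
maintained over a fully-dynamic forest in $O(\log n)$ worst-case time per
link, cut, and expose.

The edges of each tree are kept in a hierarchy of connected blocks. The weight
of a block counts both its children and its connections to other blocks. This
weight is additive, so the hierarchy can be rebalanced like a B-tree, with one
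pass down and one pass up a root path. Joining clusters greedily within each
block then gives the top tree. The proof needs no topology trees, maximal
matchings, biased search trees, or dummy vertices. It extends to leveled top
trees with labels and large base clusters.
\end{abstract}

\section{Introduction}\label{sec:intro}
In this paper, we give a simple proof of the basic theorem on top trees. A top
tree, as defined by Alstrup et al.~\cite{AHLT}, decomposes a tree recursively
into subtrees with at most two boundary vertices. The theorem says that such
decompositions can be kept at logarithmic height, in logarithmic worst-case
time, while edges are inserted and deleted.

The proof in~\cite{AHLT} is a reduction to Frederickson's topology trees, and
it leaves the balancing to~\cite[pp.~486--497]{F97}. More direct constructions
have appeared since. Those based on splaying~\cite{HRR,TW} are amortized and do
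not bound the height. Werneck's worst-case construction~\cite{W} and the
related structures in~\cite{AB,UFO} contract the tree in rounds and keep each
round maximal. The hard part is then to bound how far a repair can spread. Our
repairs stay on a root path by construction. There are three ingredients:
\begin{itemize}
\item Connecting consecutive edges in the incidence lists turns the edges of
any tree into the nodes of a tree of maximum degree four.
\item We group these nodes into a hierarchy of connected blocks. A block with
$c$ children and $d$ outgoing connections gets weight $c+d-2$. Weights add up
when blocks are merged, and we keep them between $2$ and $7$ much as in a
B-tree.
\item Within each block, we join clusters in any order for as long as we can.
This yields a top tree for every choice of external boundary vertices, so
\op{expose} needs no rebalancing.
\end{itemize}
The hierarchy is a relative of Frederickson's first version of topology
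trees~\cite{F85}, and the greedy joining extends the implementation of
\op{expose} in~\cite{AHLT}. Our contribution is the additive weight, the
two-pass repair that it permits, and the resulting direct route to top trees.

\subsection{Preliminaries}
All algorithms are deterministic and all bounds are worst-case. Logarithms are
binary, and $O(\log n)$ includes an additive constant. The forest starts
without edges. A \emph{subtree} is a connected subgraph with at least one edge,
and we identify it with its edge set. Two edge-disjoint subtrees share at most
one vertex.

\subsection{Contents}
In \S~\ref{sec:top} we recall top trees and state the theorem. Its whole proof
is in \S~\ref{sec:hier}, which maintains the hierarchy, and \S~\ref{sec:impl},
which derives the top trees. In \S~\ref{sec:method} we compare with earlier
techniques. In \S~\ref{sec:gen} we obtain the generalized top trees
of~\cite{AHLT}, and we conclude in \S~\ref{sec:concl}.

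\section{Top trees}\label{sec:top}
The definitions in this section are from~\cite{AHLT}. Each tree $T$ of the
\emph{underlying} forest has at most two vertices designated as \emph{external
boundary vertices}. The \emph{boundary} $\partial C$ of a subtree $C$ consists
of those vertices of $C$ that are external or have an edge outside $C$. We call
$C$ a \emph{cluster} if $|\partial C|\le 2$. A \emph{top tree} over $T$ is a
binary tree of clusters, with $T$ at the root and the single edges at the
leaves, in which two siblings share exactly one vertex and have their union as
parent. It is empty if $T$ has no edges. Each vertex $v$ points to the smallest
cluster $C(v)$ containing it as a non-boundary vertex, or to the root if $v$ is
external.

There are three \emph{forest updates}. The update \op{link} adds an edge
between two trees, and \op{cut} removes an edge. Both leave the resulting trees
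without external boundary vertices. The update \op{expose} makes one or two
given vertices of a tree its external boundary vertices, and returns the root
cluster. Without arguments, \op{expose}() empties the external boundary of the
tree exposed last, and it must preserve the shape of the top tree.

\subsection{Discipline for modifications}
Top trees are modified by four operations: \op{create} and \op{destroy} add and
remove an isolated leaf, \op{join} gives two root clusters their union as a
parent, and \op{split} removes a root with two children. An update must proceed
in the order
\[
\op{split}\text{s},\quad \op{destroy}\text{s},\quad
\text{change of the forest},\quad \op{create}\text{s},\quad \op{join}\text{s}.
\]
A cluster that exists while the forest changes must keep both its edges and its
boundary. In a \emph{composite} update, the middle step consists of several
forest updates.

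\begin{theo}[Alstrup et al.~\cite{AHLT}]\label{thm:main}
Top trees of height $O(\log n)$ can be maintained over a dynamic forest in
linear space. Each \op{link}, \op{cut}, or \op{expose} takes $O(1)$
\op{create}s and \op{destroy}s and $O(\log n)$ \op{join}s and \op{split}s, which
are found in $O(\log n)$ time. A composite of $k$ updates costs $k$ times as
much.
\end{theo}
Here $n$ is the size of the tree in question, or of the trees involved in the
update.

\section{Balanced hierarchies}\label{sec:hier}
In this section, $F$ is any forest of maximum degree at most four. To keep it
apart from the underlying forest, we call its vertices \emph{items} and its
edges \emph{ties}.

A \emph{hierarchy} over a tree of $F$ has levels $0,1,\dots,h$. Each level
partitions the items into connected sets called \emph{blocks}. The blocks on
level $0$ are the single items. A block on level $i\ge1$ is a union of blocks
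on level $i-1$, its \emph{children}. A block is \emph{whole} if it contains all
items of the tree, and the top level consists of a whole block.

The \emph{degree} $d(X)$ of a set $X$ of items is the number of ties leaving
it. If $X$ is a connected union of $c(X)$ blocks from level $i-1$, its
\emph{weight} on level $i$ is
\[
w(X)=c(X)+d(X)-2 .
\]
If two such sets are disjoint and have a connected union, then exactly one tie
runs between them. Hence \emph{the weight is additive}:
$w(X\cup Y)=w(X)+w(Y)$.

A block $X$ on a positive level is \emph{good} if
\[
d(X)\le4,\qquad w(X)\le 7,\qquad\text{and}\qquad
w(X)\ge2\ \text{ unless $X$ is whole.}
\]
Thus a good block has at most nine children. All blocks on level $0$ count as
good, and they too have degree at most four. A hierarchy is \emph{balanced} if
all blocks are good and only the top block is whole.

For a block in the interior of a path, the weight is just the number of
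children, as in a B-tree. A block of degree three or four may have a single
child, but the next lemma shows that this does no harm. Let $n_i$ be the number
of blocks on level $i$.

\begin{lem}\label{lem:height}
If level $i\ge1$ has at least two blocks, all good, then $n_i\le n_{i-1}/2$.
Hence a balanced hierarchy over $m$ items has height at most $\log m$ and fewer
than $2m$ blocks.
\end{lem}
\begin{pf}
Contracting the blocks on level $i$ gives a tree, so their degrees sum to
$2n_i-2$. Their weights therefore sum to $n_{i-1}-2$, and each weight is at
least $2$. On the top level $h\ge1$ of a balanced hierarchy, we also have
$n_h=1\le n_{h-1}/2$.
\end{pf}

We say that an operation \emph{touches} the blocks it works on. These include
all blocks that it creates, deletes, or gives different children.

\begin{theo}\label{thm:hier}
Balanced hierarchies can be maintained under insertions and deletions of ties
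that keep $F$ a forest of maximum degree at most four. An operation on trees
with $m$ items in total takes $O(\log m)$ time and touches $O(1)$ blocks per
level. Whenever it touches a block, it also touches the ancestors of that block.
\end{theo}
We prove this in \S~\ref{sec:ties}, after describing how to restore balance.

\subsection{Merging and dividing blocks}
We rebalance with two operations. We can \emph{merge} two siblings that have a
tie between them into one block, which gets all their children. Conversely, we
can \emph{divide} a block in two along a tie between two of its children. If it
is the top block, we first give it a new whole parent. A merge lowers the
weight of the parent by one, and a division raises it by one. The degree of the
parent is unchanged, as are the weights and degrees of all uninvolved blocks.

Each block stores its parent, its children, and the ties leaving it. Among
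disjoint blocks, a tie stored twice connects two of them, and a tie stored once
leaves their union. A block of bounded weight has boundedly many children and
leaving ties, so such blocks can be inspected, merged, and divided in constant
time.

\begin{lem}\label{lem:divide}
Suppose the children of $X$ have degree at most four. If $w(X)>7$ or $d(X)>4$,
then $X$ can be divided into two blocks of weight at least $2$.
\end{lem}
\begin{pf}
Suppose not. Then each tie between children of $X$ has a side of weight at most
$1$, and we direct the tie away from such a side. The children form a tree
under these ties, so some child $Y$ has none of them directed away from it.
Thus every component $B$ of $X\setminus Y$ has $w(B)\le1$.

There are at most $d(Y)\le4$ such components, and $Y$ itself contributes
$1+d(Y)-2\le3$ to the weight of $X$. So $w(X)\le7$. Moreover, $w(B)\le1$ implies
$d(B)\le2$. One tie leaving $B$ goes to $Y$, so at most one leaves $X$. Hence
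$d(X)\le d(Y)\le4$, a contradiction.
\end{pf}

\subsection{Repairing a root path}
\begin{lem}\label{lem:repair}
Consider a hierarchy of height $H$ over $m$ items, and an item $x$. Suppose all
blocks not containing $x$ are good, and all blocks on positive levels have
weight at most $16$. Then we can balance the hierarchy in $O(H+\log m)$ time,
touching $O(1)$ blocks per level.
\end{lem}
\begin{pf}
Let $X_i$ be the current block containing $x$ on level $i$. We make two passes.

\emph{Down.} For $i=H-1,\dots,1$, do the following twice: if $X_i$ has a
sibling, merge $X_i$ with a sibling tied to it. There is one because $X_{i+1}$
is connected.

After its turn, $X_i$ is whole or has absorbed two siblings. This follows by
induction from the whole block $X_H$. If $X_{i+1}$ is whole, then $X_i$ can run
out of siblings only by being whole. If $X_{i+1}$ has absorbed two siblings,
then it has at least three children, so $X_i$ gets two merges.

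An absorbed sibling has weight between $2$ and $7$. Hence an $X_i$ that does
not end up whole starts with weight at least $1+1-2=0$, gains at least $4$, and
loses at most $2$ during the turn of $X_{i-1}$. After the pass, every $X_i$ with
$i\ge1$ is therefore whole or of weight at least $2$, and its weight is at most
$16+14=30$.

\emph{Up.} For $i=1,2,\dots$, as long as level $i-1$ has more than one block,
divide $X_i$ and its parts by Lemma~\ref{lem:divide} until all parts are good.
The lemma applies because level $i-1$ is good by then. Finally, discard all
levels above the first one with a single block. The hierarchy is now balanced.

By Lemma~\ref{lem:height}, this pass has at most $\log m$ turns. Inductively,
$X_i$ has weight at most $60$ when its turn comes. Indeed, it then falls into
at most $30$ parts, which leaves $X_{i+1}$ with weight at most $30+30$. So each
turn of either pass takes constant time and touches $O(1)$ blocks.
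\end{pf}

\subsection{Inserting and deleting ties}\label{sec:ties}
\begin{pf}[Proof of Theorem~\ref{thm:hier}]
To insert a tie $(x,y)$, we pad the hierarchies of $x$ and $y$ with whole
blocks to a common height $H\ge1$. On each positive level, we replace the two
blocks containing $x$ and $y$ by their union. The union is connected by the new
tie, and its weight is at most $7+7+2=16$. The other blocks are still good, so
we can apply Lemma~\ref{lem:repair} to $x$.

To delete a tie $(x,y)$, we replace each block containing both $x$ and $y$ by
its two components. This gives a hierarchy over each of the two new trees. A
component has no more children or leaving ties than the block it came from, so
no weight exceeds $7$. Blocks containing neither $x$ nor $y$ are still good. We
apply Lemma~\ref{lem:repair} to $x$ and to $y$.

In both cases, the replacements and the updates of the stored ties are done
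bottom-up in constant time per level, and there are $O(\log m)$ levels. The
touched blocks are those containing $x$ or $y$ and those taking part in a merge
or division. When one of them is touched, its proper ancestors all contain $x$
or $y$, so they are touched too.
\end{pf}

\section{Implementing top trees}\label{sec:impl}
We now prove Theorem~\ref{thm:main}.

\subsection{Edges as items}
Let the items of $F$ be the edges of the underlying forest. We keep the edges at
each vertex in a doubly linked list, in any order, and put a tie between every
two consecutive edges. An item then has at most four ties, two for each
end-point. The $m\ge1$ edges of an underlying tree are connected by
$\sum_v(\deg(v)-1)=m-1$ ties, so they form a tree of $F$.

A \op{link} appends a new item to two lists, which inserts at most two ties. A
\op{cut} deletes the at most four ties of an item, and then closes the gaps in
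two lists by inserting at most two ties. At every moment, the ties are a subset
of the old ties or of the new ones, so Theorem~\ref{thm:hier} applies.

Tied edges share a vertex, so every block $X$ is a subtree. If a vertex has
edges both inside and outside $X$, then a tie in its list leaves $X$. Adding the
external boundary vertices, we get
\begin{equation}\label{eq:boundary}
|\partial X|\le d(X)+2\le6 .
\end{equation}

\subsection{Top trees via greedy joins}
Call two edge-disjoint clusters \emph{joinable} if they share a vertex and
their union is a cluster.

\begin{lem}\label{lem:join}
If a subtree $X$ is partitioned into $r\ge2$ clusters, no two of them joinable,
then $r\le2|\partial X|-3$.
\end{lem}
\begin{pf}
Each cluster $A$ meets another cluster $B$ in a vertex, which is on the boundary
of both. If this were the only boundary vertex of $A$, then
$\partial(A\cup B)\subseteq\partial B$, and the two would be joinable. So each
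cluster has two boundary vertices. Replacing each cluster by an edge between
them turns $X$ into a tree with $r$ edges.

A vertex of this tree that is not in $\partial X$ lies in at least two clusters,
for it is on the boundary of one. If it lay in exactly two, they would be
joinable. So it has degree at least three. Summing degrees gives
$2r\ge3(r+1)-2|\partial X|$.
\end{pf}

With each block $X$ we store a partition $R(X)$ of $X$ into clusters. On level
$0$, this is the leaf of the single edge. To \emph{close} a block $X$ on a
positive level, we collect the clusters in $R(Y)$ for all children $Y$, and
\op{join} joinable pairs until none remain. The result is $R(X)$, and $X$
records the \op{join}s it made.

By~\eqref{eq:boundary} and Lemma~\ref{lem:join}, we have $|R(X)|\le9$. If $X$ is
whole, then $|\partial X|\le2$, so $R(X)$ is a single cluster. Thus closing all
blocks bottom-up builds a top tree. A block starts from at most $9\cdot9$
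clusters and makes at most $80$ \op{join}s. By Lemma~\ref{lem:height}, the
height of the top tree is at most $80\log n$, and the total space is linear.

Closing a block takes constant time. For this, each vertex stores its degree and
whether it is external, and each cluster stores how many edges it has at each of
its boundary vertices. If $A$ and $B$ meet in $v$, then $\partial(A\cup B)$ is
$\partial A\cup\partial B$, except that $v$ drops out if it is not external and
its two counts add up to its degree.

\subsection{Implementing the forest updates}
Between updates, all blocks are closed, and each top block lists the external
boundary vertices of its tree. To \emph{open} a closed block, we first open its
parent, if there is one and it is closed. We then undo the block's recorded
\op{join}s by \op{split}s, in reverse order. New blocks are open from the start.
Opening an edge means opening its block on level $0$.

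A forest update is first processed on our own copy of the incidence lists:
\begin{enumerate}
\item\label{st:mark} Consider each of the $O(1)$ vertices that gain or lose an
edge, or enter or leave the external boundary. Open an edge at that vertex,
other than the edge being inserted or deleted, if there is one. For
$\op{cut}(e)$, also open $e$. Record the new external boundary vertices.
\item\label{st:ties} Insert and delete ties by Theorem~\ref{thm:hier}, opening
each block just before it is touched.
\end{enumerate}
For a composite update, we do this for each forest update in turn. We then
\op{destroy} the old leaves of the opened edges, change the underlying forest,
and \op{create} leaves for the open edges now present. Last, we close the other
open blocks bottom-up.

\begin{pf}[Proof of Theorem~\ref{thm:main}]
The modifications come in the prescribed order. A block is open before its
children change, so the ancestors of an open block are always open. The
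\op{join}s in force are exactly those of the closed blocks. Hence every
\op{split} and \op{join} is applied to root clusters.

Consider a cluster $C$ that survives the \op{split}s and \op{destroy}s. It was
built by a block $X$ that stayed closed, so it keeps its edges. Its boundary
could change only at a vertex $v$ of $C$ considered in step~\ref{st:mark} of
some update. The edges of $C$ at $v$ are neither inserted nor deleted, so that
step opened an edge at $v$ which is present both before and after that update.
This edge is not in $X$, since $X$ stayed closed. Hence $v\in\partial C$ both
before and after. So the discipline is obeyed, and the partitions $R(X)$ of the
closed blocks remain valid. The top block of every changed tree is opened, so
the closing produces top trees for the new forest.

Each forest update opens $O(1)$ blocks per level: the ancestors of $O(1)$ edges
in step~\ref{st:mark}, and the blocks touched by at most six operations on ties
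in step~\ref{st:ties}. Level $0$ accounts for $O(1)$ \op{create}s and
\op{destroy}s. Every other open block costs constant time and at most $80$
\op{split}s and $80$ \op{join}s. The bottom-up order is found by a recursion
through the open blocks. This gives the stated bounds, multiplied by $k$ for a
composite of $k$ updates.

Two details of the interface remain. We set $C(v)$ whenever a \op{create} or
\op{join} makes $v$ a non-boundary vertex, and for external $v$ when the top
block is closed. For \op{expose}(), we close the opened blocks by repeating
their old \op{join}s. These are legal because boundaries have only shrunk, and
they preserve both the shape of the top tree and the sizes $|R(X)|$.
\end{pf}

\section{Methodological remarks}\label{sec:method}

\subsection{Frederickson's topology trees}
The closest earlier structure is the multi-level partition of a ternary tree
in~\cite{F85}. Its clusters have at most three outgoing edges, and a cluster
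with exactly three may have a single child. Our condition $w(X)\ge2$ makes the
same exception. The difference is that we treat children and outgoing ties as
one additive quantity. Lemma~\ref{lem:divide} then handles too many children and
too high a degree at once, and we never distinguish the shapes of blocks. Tying
edges along incidence lists is a variant of Frederickson's ternarization that
adds no vertices.

The reduction in~\cite{AHLT} uses the more restricted partition of~\cite{F97},
where a cluster with three outgoing edges is a single vertex. We need no such
restriction, since Lemma~\ref{lem:join} handles any bounded boundary. The case
$|\partial X|\le2$ of that lemma is the argument used for \op{expose}
in~\cite[\S~6.1]{AHLT}.

\subsection{Maximal contractions}
The structures in~\cite{AB,F97,UFO,W} require that no further contraction can be
added to a round. This is a condition on neighboring clusters, which may have
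different parents. Restoring it can disturb clusters off the updated root paths,
and their ancestors must then be rebuilt too. The analysis has to control both
the shape and the size of the disturbed region. Anderson and Blelloch~\cite{AB}
do so through the frontiers of affected components, and De Man et
al.~\cite{UFO} give a new analysis for topology trees. In contrast, whether a
block is good depends only on its own numbers of children and ties. We merge
only siblings, so there is no such region to analyze.

\subsection{B-trees}
Merging and dividing come from B-trees~\cite{BM}, and the idea of preparing a
search path on the way down goes back to Guibas and Sedgewick~\cite{GS}. Nowicki
and Onak~\cite{NO} rebalance a variant of top trees with polynomial fan-out in a
related spirit, for massively parallel computation.

\section{Generalizations of top trees}\label{sec:gen}
Alstrup et al.~\cite[\S~5]{AHLT} also state a more general theorem. It is not
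needed above, but it follows by changing the weight on one level.

Vertices may now carry \emph{labels}, which are added by \op{attach} and removed
by \op{detach}. A label behaves as an edge with one end-point, also in the
definitions of subtrees and boundaries. The \emph{size} of a subtree counts its
edges and labels. In a \emph{leveled} top tree, the leaves are \emph{base
clusters} partitioning the edges and labels. They are all on level $0$, a parent
is one level above its children, and a node may have a single child equal to
itself.

\begin{theo}[Alstrup et al.~\cite{AHLT}]
There is a constant $\varepsilon>0$ such that, for any integer $Q\ge1$, we can
maintain leveled top trees with base clusters of size at most $Q$ as follows. A
tree of size $s$ has height $O(\log s)$ and
$\lceil O(s/(Q(1+\varepsilon)^j))\rceil$ clusters on level $j$. Each \op{link},
\op{cut}, \op{expose}, \op{attach}, or \op{detach} takes $O(1)$ \op{create}s and
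\op{destroy}s and $O(1)$ \op{join}s and \op{split}s per level, found in
$O(Q+\log s)$ time. A composite of $k$ updates costs $k$ times as much. Given a
bound $S$ on the sizes, all roots can be put on one level $O(\log S)$, with $S$
replacing $s$ in the time bound.
\end{theo}
\begin{pf}
We put each label in the incidence list of its vertex, as an item with at most
two ties, and treat \op{attach} and \op{detach} like \op{link} and \op{cut}. Then
\S~\ref{sec:impl} applies with ``edge'' read as ``edge or label''. If $Q\le8$ or
$s=1$, the base clusters are the single items.

For $Q\ge9$, let $q=\lfloor(Q-1)/8\rfloor$. On level $1$ of the hierarchy, use
the additive weight $w(X)=c(X)+q(d(X)-2)$, and replace the limits $2$ and $7$ by
$q+1$ and $6q+1$. A good block on this level has at most $8q+1\le Q$ items. The
lemmas of \S~\ref{sec:hier} carry over as follows.
\begin{itemize}
\item In Lemma~\ref{lem:height}, the weights on level $1$ sum to $s-2q$, so
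$n_1=1$ or $n_1\le s/(q+1)$.
\item In Lemma~\ref{lem:divide}, a side of weight at most $q$ has degree at most
two, and $Y$ contributes at most $2q+1$. Hence $d(X)\le4$ and $w(X)\le6q+1$.
\item In Lemma~\ref{lem:repair}, $X_1$ starts with weight $O(q)$. Unless it ends
up whole, it starts with at least $1-q$, gains at least $2q+2$, and loses
nothing. It is divided into $O(1)$ parts, so the weights on higher levels stay
bounded.
\end{itemize}
An operation on level $1$ takes $O(q)$ time, as one traversal of a block gives
the weights of all sides.

The base clusters are now the members of $R(X)$ for the blocks $X$ on level $1$,
and the \op{join}s that form them are not reported. To find $R(X)$ in $O(q)$
time, note that the proof of Lemma~\ref{lem:join} uses only two kinds of
joinable pairs. One is a cluster with one boundary vertex together with any
cluster it meets. The other is the pair at a vertex outside $\partial X$ that
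lies in exactly two clusters. With a list of clusters at each boundary vertex
and a queue of candidates, each such pair is found and joined in constant time.

Each block above those holding the base clusters spreads its \op{join}s over
$80$ consecutive levels of the top tree, at most one per level. All its other
clusters are passed up as single children. A block thus has $O(1)$ nodes on each
of its levels. The number of blocks at least halves every $80$ levels, which
gives the count with $1+\varepsilon=2^{1/80}$. The update bounds hold because
$O(1)$ blocks are opened per level. For a common root level, the top block also
builds a chain of single-child nodes above its root cluster.
\end{pf}

\section{Concluding remarks}\label{sec:concl}
We have obtained the worst-case bounds for top trees from one additive weight, a
two-pass repair of a root path, and greedy joining. We chose the constants to
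keep the proof short, and we make no claim about practical speed. It would be
interesting to see whether a tuned version can compete with the amortized
implementations in~\cite{HRR,TW}.

\end{document}
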